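\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{The optimal constant in Mader's conjecture on $C_4$-free graphs is at least $6/7$ and less than $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confirming a conjecture of Mader, Liu and Montgomery showed that, for some very small $c>0$, every $C_4$-free graph with average degree $d$ contains a subdivision of a clique of order $cd$. Regular graphs force $c\le 1$. We prove that any $c<6/7$ works when $d$ is large. We also prove that the natural bound $(1-o(1))d$ is false, by constructing graphs of girth six whose largest clique subdivision is smaller than their average degree by a constant factor.
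\end{abstract}

\section{Introduction}

A \emph{$K_k$-subdivision} consists of $k$ \emph{core} vertices together with internally vertex-disjoint paths, one joining each pair of core vertices. Mader~\cite{M67} showed in 1967 that large average degree forces a large clique subdivision. By theorems of Bollob\'as and Thomason~\cite{BT} and of Koml\'os and Szemer\'edi~\cite{KS2}, average degree $d$ forces one of order $\Omega(\sqrt d)$, and dense bipartite graphs show that no more can be said in general. For the history of this problem, see the survey~\cite{survey}.

In 1999, Mader~\cite{M99} conjectured that the bound becomes linear in $d$ once $4$-cycles are forbidden. K\"uhn and Osthus~\cite{KO04} came within a polylogarithmic factor of this. Balogh, Liu and Sharifzadeh~\cite{BLS} obtained a linear bound when a longer even cycle is forbidden, and Liu and Montgomery~\cite{LM} then proved the conjecture. Im, Kim, Kim and Liu~\cite{IKKL} later gave a nearly optimal bound for all graphs in terms of the order of their smallest dense subgraph.

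These results concern the order of magnitude. To ask how large the subdivision really is, let $c^*$ be the supremum of those $c$ for which every $C_4$-free graph with sufficiently large average degree $d$ contains a subdivision of a clique of order at least $cd$. The constant produced in~\cite{LM} is smaller than $e^{-100}$. In the other direction, a core vertex of a $K_k$-subdivision has degree at least $k-1$, so regular graphs give $c^*\le 1$.

There are several reasons to guess that $c^*=1$. The incidence graph of a Desarguesian projective plane has as few vertices as a bipartite $C_4$-free graph of its degree $d$ can have, yet the points of a conic are the core of a $K_d$-subdivision. Mader~\cite{M01} showed that the constant $1$ is correct if the girth is large in terms of $d$. For minimum degree, K\"uhn and Osthus~\cite{KO02} showed that a fixed girth is enough. Finally, Liu, Wang and Yang~\cite{LWY} proved that every $C_4$-free graph with average degree $d$ contains an \emph{immersion} of a clique of order $(1-o(1))d$.

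Our first theorem shows that this guess is not far from the truth.

\begin{theorem}\label{main}
For every $\ep>0$ there is $d_0$ such that every $C_4$-free graph with average degree $d\ge d_0$ contains a subdivision of a clique of order at least $(6/7-\ep)d$.
\end{theorem}

A graph with average degree $d$ need not have a subgraph with minimum degree much above $d/2$. Theorem~\ref{main} therefore goes beyond what any result about minimum degree can give. Our second theorem shows that the guess is nevertheless wrong.

\begin{theorem}\label{counter}
There are bipartite $C_4$-free graphs with arbitrarily large average degree $d$ which contain no subdivision of a clique of order at least $(1-10^{-12})d$.
\end{theorem}

Thus $6/7\le c^*<1$. We do not determine $c^*$, and we have not tried to optimise the constant in Theorem~\ref{counter}.

The two theorems turn on the same obstruction. A vertex outside the core can serve at most two core vertices, so if it has three or more neighbours in the core, then some edges at the core are wasted. In a $C_4$-free graph, a core of size $k$ wastes at most $k/6$ edges per vertex on average, and this is the source of the constant $6/7$. The main work in Theorem~\ref{main} is to lose nothing further when the graph has only $O(d^2)$ vertices. The subdivision may then occupy most of the graph, so expansion is of no use, and we use a weighting argument and the nibble instead. For Theorem~\ref{counter}, we build a graph in which every possible core wastes a positive proportion of its edges.

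Section~\ref{sec-prelim} collects our tools, splits Theorem~\ref{main} into four lemmas and outlines their proofs. Theorem~\ref{counter} is proved in Section~\ref{sec-counter}, which can be read separately.

\medskip
\noindent\textbf{Notation:} We write $d(G)$ for the average degree of $G$, and $d_X(v)$ for the number of neighbours of $v$ in $X$. The set $N(X)$ consists of the vertices outside $X$ with a neighbour in $X$, and $B^r_G(X)$ of the vertices within distance $r$ of $X$ in $G$. A \emph{path system} on a vertex set $K$ is a family of internally vertex-disjoint paths which join distinct pairs of $K$ and have no internal vertex in $K$. We write $\|\cdot\|$ for the Euclidean norm of a vector or the operator norm of a matrix, $\|\cdot\|_F$ for the Frobenius norm, and $x_+=\max\{x,0\}$. Logarithms are natural. Rounding is ignored where it has no effect.

\section{Preliminaries}\label{sec-prelim}

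\subsection{Graph expansion}
We use the sublinear expanders of Koml\'os and Szemer\'edi~\cite{KS1,KS2}.

\begin{defn}
An $n$-vertex graph is an \emph{$(\ep,\kappa)$-expander} if every vertex set $X$ with $\kappa\le|X|\le n/2$ satisfies
\[
|N(X)|\ge\frac{\ep|X|}{20\log^2(3+2|X|/\kappa)}.
\]
\end{defn}

The next lemma is essentially theirs. As we must keep almost all of the average degree, we include the proof.

\begin{lemma}\label{expander}
Let $0<\ep<1$ and $\kappa>0$. Every graph $G$ with at least one edge contains an $(\ep,\kappa)$-expander $H$ with $d(H)\ge d(G)/(1+\ep)$ and $\delta(H)\ge d(H)/2$.
\end{lemma}

\begin{proof}
Let $f(x)=1+\ep/\log(3+x/\kappa)$, choose $H\subseteq G$ to maximise $d(H)f(|H|)$, and let $n=|H|$. Then $d(H)\ge d(G)/(1+\ep)$. Each $H'\subseteq H$ has $d(H')\le d(H)f(n)/f(|H'|)\le d(H)$, which implies that $\delta(H)\ge d(H)/2$.

Let $|X|=x\in[\kappa,n/2]$ and $|N(X)|=y$. We may assume that $y\le x/2$. Every edge of $H$ lies inside $X\cup N(X)$ or avoids $X$, so $n\le (x+y)f(n)/f(x+y)+n-x$. Hence
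\[
\frac yx\ge\frac{f(x+y)-f(n)}{f(n)}\ge\frac{f(3x/2)-f(2x)}2\ge\frac{\ep\log(10/9)}{2\log^2(3+2x/\kappa)},
\]
and $\log(10/9)>1/10$.
\end{proof}

\begin{lemma}\label{ball}
Let $G$ be an $n$-vertex $(\ep,\kappa)$-expander, where $0<\ep<1$ and $m:=\log(3+n/\kappa)\ge20/\ep$. If $A$ and $W$ are disjoint vertex sets with $|A|\ge\max\{\kappa,2m^3|W|\}$, then $|B^{m^5}_{G-W}(A)|>n/2$.
\end{lemma}

\begin{proof}
While a ball $X$ around $A$ has at most $n/2$ vertices, we have $|N(X)\setminus W|\ge|X|/m^3-|W|\ge|X|/(2m^3)$. As $(1+1/(2m^3))^{m^5}>e^m>n/\kappa$, this cannot continue for $m^5$ steps.
\end{proof}

\subsection{$C_4$-free graphs and hypergraph matchings}
In a $C_4$-free graph, two vertices have at most one common neighbour. Therefore, for all vertex sets $X$ and $Y$,
\begin{equation}\label{kst}
\sum_{y\in Y}\binom{d_X(y)}2\le\binom{|X|}2
\qquad\text{and}\qquad
\sum_{x\in X}d_Y(x)=\sum_{y\in Y}d_X(y)\le|Y|+|X|\sqrt{|Y|}.
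\end{equation}
The second bound follows from the first by applying the Cauchy--Schwarz inequality to the numbers $(d_X(y)-1)_+$. We will also often use that, for a fixed vertex $x$, the sets $N(w)\setminus\{x\}$ with $w\in N(x)$ are pairwise disjoint.

Given non-negative weights on the edges of a hypergraph, the \emph{load} of a vertex, or of a pair of vertices, is the total weight of the edges containing it. We need Kahn's version~\cite{Kahn} of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}\label{kahn}
For all $r\in\mathbb N$ and $\zeta>0$ there is $\delta>0$ with the following property. Suppose the edges of an $r$-uniform hypergraph are weighted so that every vertex has load at most $1$ and every pair of distinct vertices has load at most $\delta$. Then there is a matching whose size is at least $1-\zeta$ times the total weight.
\end{theorem}

\subsection{Splitting the proof of Theorem~\ref{main}}
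Our main lemma deals with graphs whose order is within a constant factor of the least possible.

\begin{lemma}\label{small}
Let $0<\ep<1/100$ and $C>0$, and let $d$ be sufficiently large. Every $C_4$-free graph with at most $Cd^2$ vertices and average degree at least $d$ contains a $K_{(6/7-\ep)d}$-subdivision.
\end{lemma}

In larger expanders we find a subdivision of order almost $d$. Here we follow the division into three cases made by Liu and Montgomery~\cite{LM}. The three lemmas share the following hypothesis.

\begin{enumerate}[label=$(\ast)$]
\item We have $0<\ep<1/100$, and $C$ and $d$ are sufficiently large in terms of $\ep$. The graph $G$ is a $C_4$-free $(\ep,\kappa)$-expander with $\kappa=\ep^2d^2$. It has $n\ge Cd^2$ vertices, $d(G)\ge d$ and $\delta(G)\ge d/2$. We put $m=\log(3+n/\kappa)$.
\end{enumerate}

Under $(\ast)$, the number $m$ is large in terms of $\ep$, and $n=\kappa(e^m-3)\ge\max\{e^m,d^2m^{200}\}$. Say that $G$ is \emph{tame} if there is a set $L$ of at most $3d$ vertices such that, in $G'=G-L$, all degrees lie between $d/3$ and $dm^{20}$, and the set $Q$ of vertices with degree at least $(1-3\ep)d$ has size at least $n/m^{21}$.

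\begin{lemma}\label{high}
If $(\ast)$ holds, then $G$ is tame or contains a $K_d$-subdivision.
\end{lemma}

\begin{lemma}\label{dense}
If $(\ast)$ holds, $G$ is tame and $d\ge m^{50}$, then $G$ contains a $K_{(1-7\ep)d}$-subdivision.
\end{lemma}

\begin{lemma}\label{sparse}
If $(\ast)$ holds, $G$ is tame and $d\le m^{50}$, then $G$ contains a $K_{(1-4\ep)d}$-subdivision.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $0<\ep<1/100$ and take $C$ large enough for $(\ast)$. Let $G_0$ be a $C_4$-free graph with large average degree, and set $d=d(G_0)/(1+\ep)$. By Lemma~\ref{expander}, $G_0$ contains an $(\ep,\ep^2d^2)$-expander $G$ with $d(G)\ge d$ and $\delta(G)\ge d/2$. If $|G|\le Cd^2$, apply Lemma~\ref{small}. Otherwise, apply Lemmas~\ref{high}--\ref{sparse}. In each case we obtain a clique subdivision of order at least $(6/7-\ep)d\ge(6/7-2\ep)d(G_0)$. As $\ep$ is arbitrary, the theorem follows.
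\end{proof}

The four lemmas are proved, in order, in Sections~\ref{sec-small}--\ref{sec-sparse}.

\subsection{Outline of the constructions}

\noindent\textbf{i) Lemma~\ref{small}.} We take a random core $K$ from a set $U$ of vertices of degree at least about $d$. Each vertex with two or more neighbours in $K$ joins one pair by a path of length two. Most other pairs are joined by paths $xwaw'y$, where $w$ and $w'$ have exactly one neighbour in $K$ and $a$ has none. Two things could go wrong. First, there could be too few vertices $a$ in the right places. We prevent this by choosing $U$ where a truncated Perron eigenvector is largest, which also tells us how to share out the vertices $a$. Secondly, different core vertices could lead to different parts of the graph. We prevent this by shrinking $U$ until all its neighbourhoods look alike. Theorem~\ref{kahn} then joins almost all pairs, and the rest are joined through a reserved set.

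\medskip
\noindent\textbf{ii) Lemmas~\ref{high} and~\ref{dense}.} We take a maximal system of short paths, and show that most core vertices still expand to more than half of the graph. In Lemma~\ref{dense}, the second neighbourhood of one core vertex is too small for Lemma~\ref{ball}. However, the union of a few of them is large enough, and so one of those few must expand.

\medskip
\noindent\textbf{iii) Lemma~\ref{sparse}.} We join far-apart core vertices by successive shortest paths, as in~\cite{Mont,LM}. Such paths block only $O(d)$ vertices at each distance from a core vertex. This is negligible, because $\ep d$ spare neighbours already give $\Omega(d^2)$ vertices at distance two.

\section{Constructing subdivisions in a small graph}\label{sec-small}

In this section we prove Lemma~\ref{small}. Choose constants with
\[
1/d\ll\eta\ll\gamma\ll\ep,\,1/C.
\]
Constants implied by $O(\cdot)$ may depend on $\ep$, $C$ and $\gamma$, but \emph{not on $\eta$}. The notation $o(\cdot)$ refers to $d\to\infty$ with all four constants fixed.

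Let $G$ be the given graph, with vertex set $V$ of size $n\le Cd^2$. By~\eqref{kst}, $\sqrt n\ge d-1$, and the vertices of degree greater than $\Delta:=2\sqrt n$ have degree sum at most $2n$. Delete all edges at these vertices. Now $G$ has maximum degree at most $\Delta=O(d)$ and average degree at least $d-4$. Let $A$ be its adjacency matrix. The entries of $A^2$ are at most $\Delta$ on the diagonal and at most $1$ elsewhere, so
\begin{equation}\label{gram}
\|A^2\|_F^2\le5n^2\qquad\text{and}\qquad\|A\xi\|^2\le\Delta\|\xi\|^2+\|\xi\|_1^2\quad\text{for all }\xi\in\mathbb R^V.
\end{equation}

\subsection{Finding candidates for the core}

\begin{lemma}\label{perron}
There are $\rho\ge(1-2\gamma)d$, a function $h:V\to[0,1]$, and a symmetric matrix $P$ with $0\le P\le A/\rho$ entrywise, such that the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item $Ah\ge\rho h$, and the set $Q=\{v:h(v)=1\}$ has size at least $\gamma d^2/2$.
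\item The row sums $r_v$ of $P$ satisfy $r_v\le h(v)^2$ and $\sum_v(h(v)^2-r_v)\le2\gamma n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(\rho)$ be the maximum of $h^TAh-\rho\|h\|^2$ over $h\in[0,1]^V$. This function is continuous and vanishes for large $\rho$. Taking $h\equiv1$ shows that $\Phi((1-2\gamma)d)\ge\gamma dn$. Choose $\rho\ge(1-2\gamma)d$ with $\Phi(\rho)=\gamma dn$, and let $h$ attain the maximum. Varying one coordinate shows that $(Ah)(v)\ge\rho h(v)$, with equality if $v\notin Q$. Hence, by~\eqref{kst},
\[
\gamma dn=\sum_{v\in Q}\big((Ah)(v)-\rho\big)\le n+|Q|\sqrt n,
\]
which gives (i).

Let $\theta_v=\rho/(Ah)(v)$ for $v\in Q$, and $\theta_v=1$ otherwise. Then $\theta_v\le1$ and $\theta_v(Ah)(v)=\rho h(v)$ for all $v$. For each edge $uv$, set $P(u,v)=\theta_u\theta_vh(u)h(v)/\rho$, so that $r_v\le h(v)^2$. As $\theta_u\theta_v\ge\theta_u+\theta_v-1$,
\[
\sum_vr_v\ge2\|h\|^2-h^TAh/\rho=\|h\|^2-\Phi(\rho)/\rho\ge\|h\|^2-2\gamma n.\qedhere
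\]
\end{proof}

We next pass to a subset of $Q$ whose neighbourhoods look alike. The proof is an energy increment of the kind used for regularity lemmas. For dense graphs, a single regular subset is found in~\cite{CF}.

\begin{lemma}\label{homog}
There is $U\subseteq Q$ with $|U|\ge c\,d^2$, where $c=c(\eta,\gamma)>0$, such that the following holds. For every $g\in\mathbb R^V$, if $x\in U$ is uniformly random, then $(Ag)(x)$ has variance at most $\eta\|g\|^2$.
\end{lemma}

\begin{proof}
For $X\subseteq Q$, let $u_X=A\mathbf 1_X/|X|$. By~\eqref{gram}, $\|u_X\|^2\le2$ whenever $|X|\ge\Delta$. Suppose that $|X|\ge2\Delta/\eta$ is even, and that the conclusion fails for $X$ and a unit vector $g$. Define $\xi(x)=(Ag)(x)-\langle g,u_X\rangle$ for $x\in X$, and $\xi=0$ elsewhere. Then $\xi$ has sum zero and $\|\xi\|^2>\eta|X|\ge2\Delta$. Also $\|\xi\|^2=\langle\xi,Ag\rangle\le\|A\xi\|$. Thus~\eqref{gram} gives $\|\xi\|^4\le\Delta\|\xi\|^2+\|\xi\|_1^2$, and so $\|\xi\|_1\ge\eta|X|/2$.

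Split $X$ into equal parts $X_1$ and $X_2$, with $\xi\ge\mu$ on $X_1$ and $\xi\le\mu$ on $X_2$ for some $\mu$. As $\xi$ has sum zero, $|\mu||X|\le\sum_{x\in X}|\xi(x)-\mu|$. Therefore
\[
\|u_{X_1}-u_{X_2}\|\ge\langle g,u_{X_1}-u_{X_2}\rangle=\frac2{|X|}\sum_{x\in X}|\xi(x)-\mu|\ge\frac{\|\xi\|_1}{|X|}\ge\frac\eta2.
\]
By the parallelogram law, $\|u_{X_i}\|^2\ge\|u_X\|^2+\eta^2/16$ for some $i$. Start from a subset of $Q$ whose size is a power of two and at least $|Q|/2$. After at most $32/\eta^2$ halvings we reach a suitable set $U$.
\end{proof}

We now reserve some vertices for the end of the proof. Each $x\in U$ starts at least $(A^3h)(x)\ge\rho^3$ walks $xwab$. By averaging over all sets of size $\gamma n$, there is such a set $R$ for which, on average over $x\in U$, at least $\gamma^3d^3/4$ of these walks have $w,a,b\in R$. Let $\nu_x(b)$ be the number of walks $xwab$ with $w,a,b\in R$, and let $\nu$ be the average of $\nu_x$ over $U$. Let $A_R$ be the adjacency matrix of $G[R]$, padded with zeros. Applying Lemma~\ref{homog} to each column of $A_R^2$, we obtain
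\begin{equation}\label{nu}
\|\nu\|_1\ge\frac{\gamma^3d^3}4\qquad\text{and}\qquad
\frac1{|U|}\sum_{x\in U}\|\nu_x-\nu\|_1^2\le n\cdot\eta\|A_R^2\|_F^2=O(\eta d^6).
\end{equation}

\subsection{Sharing out the vertices}
The constant $6/7$ comes from the next inequality. Throughout, $\beta=0.32$.

\begin{lemma}\label{poisson}
Let $\lambda\ge0$ and $0\le h\le1$. Put $z=e^{-\lambda}$, $t=\lambda e^{-\lambda}$ and $s=1-z-t$. Then
\[
2s+\min\{t,\beta h^2\}-(\beta-2z)_+\ge\lambda h-\lambda^2/6.
\]
\end{lemma}

\begin{proof}
The left side is the minimum of
\[
2s+t,\qquad 2-t-\beta,\qquad 2s+\beta h^2,\qquad 2-2t-\beta(1-h^2).
\]
We treat these in turn. The first is $\E\min\{X,2\}$, where $X$ is Poisson with mean $\lambda$. Every non-negative integer $X$ satisfies $\min\{X,2\}\ge X-X(X-1)/6$, so $2s+t\ge\lambda-\lambda^2/6$.

For the second, let $H(\lambda)=2-t-\lambda+\lambda^2/6=\frac12+\frac16(\lambda-3)^2-\lambda e^{-\lambda}$. This is convex, as $H''\ge1/3-e^{-3}$. We have $H(2.6)>0.333$ and $-0.015<H'(2.6)<0<H'(2.7)$. Hence $H>0.33>\beta$ everywhere.

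For the third, let $I(\lambda)=2s+\lambda^2/6-\lambda$. This is convex, as $I''\ge1/3-2e^{-2}$. We have $I(0.8)>-0.311$ and $-0.015<I'(0.8)<0<I'(0.9)$, so $I>-\beta$ everywhere. This suffices if $\lambda\ge2\beta$, since then $\lambda h-\beta h^2\le\lambda-\beta$. If $\lambda\le2\beta$, it is enough to show that $2s+\lambda^2/6\ge\lambda^2/(4\beta)$. We have just proved this at $\lambda=2\beta$, and $s/\lambda^2=\int_0^1ue^{-\lambda u}\,du$ is decreasing in $\lambda$.

For the fourth, note that $\lambda h+\beta(1-h^2)\le\max\{\lambda,2\beta\}$ and $2-2t>2\beta$. It remains to check that $H\ge t$. If $\lambda\ge1.6$, then $t<0.33<H$. If $\lambda\le1.6$, then $H-t\ge\frac12+\frac16(1.4)^2-2/e>0$.
\end{proof}

Let $k=(6/7-\ep/2)d$. Form $K$ by including each vertex of $U$ independently with probability $p=k/|U|=o(1)$. Write $X_v=d_K(v)$ and
\[
T=\{v:X_v=1\},\qquad Z=\{v\notin K:X_v=0\}.
\]
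Let $z_v$, $t_v$ and $s_v$ be the probabilities that $v\in Z$, that $v\in T$, and that $X_v\ge2$. The means $\lambda_v=\E X_v\le p\Delta$ are bounded as $d\to\infty$. Hence these three probabilities differ by $o(1)$ from their Poisson counterparts, uniformly in $v$. By Lemma~\ref{perron} and~\eqref{gram},
\begin{equation}\label{moments}
\sum_v\lambda_vh(v)=p\sum_{x\in U}(Ah)(x)\ge k\rho,\qquad
\sum_v\lambda_v^2=p^2\|A\mathbf 1_U\|^2\le(1+o(1))k^2.
\end{equation}

We define a deterministic matrix $f$, where $f(w,a)$ indicates how often a path may leave the core through $w$ and continue to $a$. Start with $\beta P$ and carry out the following steps in order.
\begin{itemize}
\item Scale each row $w$ down so that its sum is $\min\{t_w,\beta r_w\}$.
\item Multiply each column $a$ by $\min\{1,2z_a/\beta\}$.
\item Set to zero the rows and columns indexed by $R$, and the rows $w$ with $t_w<\gamma$.
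\item Set to zero the columns whose sum is now less than $\gamma$.
\end{itemize}
Let $F$ be the sum of the entries of $f$, and let $S=2\sum_{v\notin R}s_v$. All rows and columns of $\beta P$ have sum at most $\beta$, so
\[
F\ge\sum_v\big(\min\{t_v,\beta h(v)^2\}-(\beta-2z_v)_+\big)-6\gamma n.
\]
Lemma~\ref{poisson} and~\eqref{moments} now give
\begin{equation}\label{enough}
S+F\ge k\rho-k^2/6-9\gamma n\ge k^2+\ep d^2/3.
\end{equation}
Moreover, $S\le\sum_v\E X_v(X_v-1)\le\sum_v\lambda_v^2$, so $F\ge\ep d^2/4$.

Set $\phi(w,a)=f(w,a)/(t_wz_a)$ where $f(w,a)>0$, and $\phi(w,a)=0$ elsewhere. Let $\psi(a)=\sum_wt_w\phi(w,a)$. Row $w$ of $f$ has sum at most $t_w$, and column $a$ has sum at most $2z_a$. In particular, $f(w,a)>0$ implies that $t_w\ge\gamma$ and $z_a\ge\gamma/2$. Thus
\begin{equation}\label{phi}
\phi(w,a)=O(1/d),\qquad\sum_az_a\phi(w,a)\le1,\qquad\psi(a)\in\{0\}\cup[\gamma,2],\qquad\sum_az_a\psi(a)=F.
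\end{equation}

\subsection{Choosing the core}
For $x\in K$, let $\phi_x(a)=\sum_{w\in N(x)\cap T}\phi(w,a)$. If $a\in Z$, then $a\ne x$, so this sum has at most one non-zero term and $\phi_x(a)=O(1/d)$. Each vertex $w\notin R$ with $X_w\ge2$ now \emph{selects} a pair of its neighbours in $K$, uniformly and independently. As $G$ is $C_4$-free, no pair is selected twice. Let $\sigma(x)$ be the number of selected pairs containing $x$.

\begin{claim}\label{random}
With positive probability, all of the following hold.
\begin{enumerate}[label=\rm\textbf{K\arabic*}]
\item\label{K1} $|K|=k+o(d)$, $\ \sum_{a\in Z}\psi(a)=F+o(d^2)$, and $\ \sum_w\big(\sum_{a\in Z}\phi(w,a)-1\big)_+=o(d^2)$.
\item\label{K2} $\sum_{x\in K}|\sigma(x)-S/k|=O(\eta^{1/2}d^2)$.
\item\label{K3} For all $u:K\to[-1,1]$ and $v:V\to[-1,1]$,
\[
\sum_{x\in K}\sum_{a\in V}u(x)v(a)\big(\phi_x(a)-\psi(a)/k\big)=O(\eta^{1/4}d^2).
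\]
\item\label{K4} All but $O(\eta^{1/2}d)$ vertices $x\in K$ satisfy $\|\nu_x-\nu\|_1\le\eta^{1/4}d^3$.
\end{enumerate}
\end{claim}

\begin{proof}
We show that, with suitable implied constants, each property fails with probability at most $1/10$.

Suppose that adding or removing $x$ changes a function of $K$ by at most $c_x$. By the Efron--Stein inequality, its variance is at most $p\sum_{x\in U}c_x^2$. For $\sum_{a\in Z}\psi(a)$ we may take $c_x=O(d)$, so the variance is $O(d^3)$. For $\sum_{a\in Z}\phi(w,a)$ we may take $c_w=O(1)$ and $c_x=O(1/d)$ when $x\ne w$, so the variance is $o(1)$. Together with~\eqref{phi}, this gives~\ref{K1}. Property~\ref{K4} follows from~\eqref{nu} and Markov's inequality.

For the other two properties, fix $g\in\mathbb R^V$ and a function $\chi:\mathbb N\to[0,1]$ with $j\chi(j)\le2$ for all $j$. We show that
\begin{equation}\label{variance}
\E\sum_{x\in K}\Big(\sum_{w\in N(x)}g(w)\chi(X_w)-\frac1k\sum_wg(w)\E\big[X_w\chi(X_w)\big]\Big)^2\le\eta d\,\|g\|^2.
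\end{equation}
The quantity $\bar\chi(w)=\E[\chi(X_w)\mid x\in K]$ is the same for all $x\in N(w)\cap U$; set it to zero if there is no such $x$. Then $\E[X_w\chi(X_w)]=p\,d_U(w)\bar\chi(w)$. Given that $x\in K$, the first sum inside the square has mean $(A(g\bar\chi))(x)$, and the term subtracted from it is the average of this mean over $U$. By Lemma~\ref{homog}, the squared conditional means therefore contribute at most $k\eta\|g\|^2$ to~\eqref{variance}. Given that $x\in K$, the variables $X_w$ with $w\in N(x)$ are independent. Thus the conditional variances contribute at most $\sum_wg(w)^2\E[X_w\chi(X_w)]\le2\|g\|^2$. As $k\eta+2\le\eta d$, this proves~\eqref{variance}.

Take $g=\mathbf 1_{V\setminus R}$, with $\chi(j)=2/j$ for $j\ge2$ and $\chi(j)=0$ otherwise. Given $K$, the variable $\sigma(x)$ has mean $\sum_{w\in N(x)}g(w)\chi(X_w)$ and variance at most $\Delta$. Hence $\E\sum_{x\in K}(\sigma(x)-S/k)^2=O(\eta d^3)$, which gives~\ref{K2}.

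Finally, let $B$ be the $K\times V$ matrix with $B(x,w)=\mathbf 1[w\in N(x)\cap T]-t_w/k$. The expression in~\ref{K3} is $u^TB\phi v$. The sets $N(x)\cap T$ are disjoint, so $\|B\|\le\sqrt\Delta+\sqrt{|K|n}/k$, which is $O(\sqrt d)$ when $|K|\le2k$. By~\eqref{gram} and~\eqref{phi}, $\|\phi\phi^T\|_F=O(1)$. Apply~\eqref{variance} to each column of $\phi\phi^T$, with $\chi(j)=\mathbf 1[j=1]$, to get $\E\|B\phi\phi^T\|_F^2=O(\eta d)$. With the required probability, then,
\[
\|B\phi\|^2=\|B\phi\phi^TB^T\|\le\|B\phi\phi^T\|_F\|B\|=O(\eta^{1/2}d).
\]
As $\|u\|\|v\|=O(d^{3/2})$, this gives~\ref{K3}.
\end{proof}

\subsection{Joining the core vertices}
Fix an outcome as in Claim~\ref{random}.

\begin{claim}\label{almost}
There is a path system on $K$ with no internal vertex in $R$ which joins all but $O(\eta^{1/4}d^2)$ pairs.
\end{claim}

\begin{proof}
Join each selected pair through the vertex that selected it, unless that vertex is in $K$. This misses at most $|K|$ selected pairs and has no internal vertex in $T\cup Z$. Let $J$ be the graph of unselected pairs of $K$.

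Define a $4$-uniform hypergraph on $E(J)\cup T\cup Z$ as follows. Consider each path $xwaw'y$ with $xy\in E(J)$, $w,w'\in T$, $a\in Z$ and $\phi(w,a)\phi(w',a)>0$. Add the edge $\{xy,w,a,w'\}$ with weight
\[
\frac{k^2}F\cdot\frac{\phi(w,a)\phi(w',a)}{\psi(a)}=O(d^{-2}).
\]
Note that $w,a,w'\notin R$. As $G$ is $C_4$-free and each vertex of $T$ has a unique neighbour in $K$, two vertices of the hypergraph lie in at most $\Delta$ common edges. So every pair has load $O(1/d)$. We now estimate the loads of the vertices. Below, sums over $a$ run over those $a\in Z$ with $\psi(a)>0$.

The load of $xy\in E(J)$ is $(k^2/F)\sum_a\phi_x(a)\phi_y(a)/\psi(a)$. For fixed $y$, the function $\phi_y/\psi$ is $O(1/d)$ on the range of summation. Applying~\ref{K3} to a multiple of it, and summing over $y$, gives
\[
\sum_{x,y\in K}\Big|\sum_a\frac{\phi_x(a)\phi_y(a)}{\psi(a)}-\frac1k\sum_a\phi_y(a)\Big|=O(\eta^{1/4}d^2).
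\]
By~\ref{K3} and~\ref{K1}, we also have $\sum_{y\in K}|\sum_a\phi_y(a)-F/k|=O(\eta^{1/4}d^2)$. Hence the loads of the elements of $E(J)$ differ from $1$ by $O(\eta^{1/4}d^2)$ in total. In particular, the total weight is at least $e(J)-O(\eta^{1/4}d^2)$.

By~\eqref{enough} and~\ref{K1}, each $x\in K$ has degree $|K|-1-\sigma(x)\le F/k+|\sigma(x)-S/k|$ in $J$. Apply~\ref{K3} with $u$ the indicator function of $N_J(x)$, and then use~\ref{K2}. This gives numbers $e_x(a)\ge0$ with
\[
\sum_{y\in N_J(x)}\phi_y(a)\le\frac F{k^2}\psi(a)+e_x(a)\qquad\text{and}\qquad\sum_{x\in K}\sum_ae_x(a)=O(\eta^{1/4}d^3).
\]
So the paths beginning with $xwa$ have total weight at most $\phi(w,a)+O(e_x(a)/d)$. Since $x$ and $a$ determine $w$, these error terms add up to $O(\eta^{1/4}d^2)$. Apart from them, a vertex $w\in T$ has load at most $\sum_a\phi(w,a)$, and a vertex $a\in Z$ has load at most $\frac12\sum_{x\in K}\phi_x(a)$. By~\ref{K1},~\ref{K3} and the bound $\psi\le2$, these quantities exceed $1$ by $O(\eta^{1/4}d^2)$ in total.

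We can therefore lower the weights, by $O(\eta^{1/4}d^2)$ in total, so that every vertex has load at most $1$. Deleting the edges which contain a vertex of $T\cap K$ costs at most a further $|K|$. Theorem~\ref{kahn} now gives a matching of size $e(J)-O(\eta^{1/4}d^2)$, and the corresponding paths complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{small}]
Extend the path system from Claim~\ref{almost}, for as long as possible, by paths of length at most $6$ whose internal vertices lie in $R$. Let $W$ consist of $K$ and the vertices of the new paths, so that $|W|\le\eta^{1/5}d^2$. Call $x\in K$ \emph{good} if $\|\nu_x-\nu\|_1\le\eta^{1/4}d^3$ and $d_W(x)\le2\eta^{1/10}d$. By~\eqref{kst}, at most $\eta^{1/10}d$ vertices fail the second condition. So, by~\ref{K1} and~\ref{K4}, at least $(6/7-\ep)d$ vertices are good.

Let $x$ be good. Among the walks $xwab$, at most $d_W(x)\Delta^2$ have $w\in W$. As $G$ is $C_4$-free, at most $(|W|+\Delta)\Delta$ have $a\in W$, and at most $2\Delta|W|$ have $b\in W$. Let $\nu'_x(b)$ count the walks with $w,a,b\in R\setminus W$. By~\eqref{nu},
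\[
\|\nu'_x-\nu\|_1=O(\eta^{1/10}d^3)<\|\nu\|_1/2.
\]
Thus the support of $\nu'_x$ carries more than half of the mass of $\nu$. If $x$ and $y$ are both good, the supports of $\nu'_x$ and $\nu'_y$ must meet. This gives an $x,y$-path of length at most $6$ whose internal vertices lie in $R\setminus W$. By maximality, $x$ and $y$ are already joined. Hence the good vertices are the core of a clique subdivision.
\end{proof}

\section{Constructing subdivisions from vertices of high degree}\label{sec-high}

The argument in this section is a simplified form of that in~\cite[Section~3]{LM}.

\begin{proof}[Proof of Lemma~\ref{high}]
Let $L_0$ be the set of vertices of degree at least $dm^{20}$. Suppose first that there is a set $K\subseteq L_0$ of size $2d$. For $x\in K$, let $S_x$ be the set of vertices outside $K$ whose only neighbour in $K$ is $x$. These sets are disjoint, and $|S_x|\ge dm^{20}-4d\ge dm^{20}/2$.

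Take a maximal path system on $K$ with paths of length at most $m^6$. Let $W$ consist of $K$ and the vertices of these paths, so that $|W|\le3d^2m^6$. At least $d$ vertices $x\in K$ have $|S_x\setminus W|\ge dm^{20}/4$. For each such $x$, the set $A_x$ of vertices outside $W$ with a neighbour in $S_x\setminus W$ satisfies
\[
|A_x|\ge(dm^{20}/4)(d/2-1)-|W|\ge d^2m^{19}.
\]
By Lemma~\ref{ball}, the balls $B^{m^5}_{G-W}(A_x)$ pairwise intersect. As $2m^5+4\le m^6$, maximality shows that these $d$ vertices are pairwise joined, and we have a $K_d$-subdivision.

Now suppose that $|L_0|<2d$. By the first bound in~\eqref{kst}, the degrees in $L_0$ add up to at most $n+\binom{2d}2\le2n$. The same bound shows that the set $L_1$ of vertices with at least $\ep d$ neighbours in $L_0$ has size at most $5/\ep^2$. Let $L=L_0\cup L_1$. Every vertex outside $L$ has at most $2\ep d$ neighbours in $L$, so all degrees in $G-L$ lie between $d/3$ and $dm^{20}$. Every vertex outside $Q\cup L$ has degree at most $(1-\ep)d$ in $G$, so
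\[
dn\le(1-\ep)dn+2n+(|Q|+|L_1|)dm^{20}.
\]
Hence $|Q|\ge n/m^{21}$, and $G$ is tame.
\end{proof}

\section{Constructing subdivisions in a tame dense expander}\label{sec-dense}

Here we use the principle that, among many sets which are spread apart, at least one expands. A different form of this principle appears in~\cite{LModd}.

\begin{proof}[Proof of Lemma~\ref{dense}]
Let $G'$ and $Q$ be as in the definition of tameness. Say that distinct $x,y\in Q$ \emph{conflict} if they are within distance $2$ in $G'$, or if $|B^2_{G'}(x)\cap B^2_{G'}(y)|\ge d^2/m^{20}$. Balls of radius $2$ in $G'$ have at most $2d^2m^{40}$ vertices. So $\sum_y|B^2_{G'}(x)\cap B^2_{G'}(y)|\le4d^4m^{80}$, and each $x$ conflicts with at most $5d^2m^{100}$ vertices. As $|Q|\ge d^2m^{179}$, some set of $(1-5\ep)d$ vertices of $Q$ contains at most $d^2/m^{78}$ conflicting pairs. Removing at most $\ep d$ of its vertices leaves a set $K$ in which each vertex conflicts with at most $d/m^{50}$ others.

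For each $x\in K$, we can therefore choose a set $S_x\subseteq N_{G'}(x)\setminus K$ of $(1-4\ep)d$ vertices which have no other neighbour in $K$. Let $S$ be the union of these sets. Consider $x,y$-paths of length at most $m^6$ whose second vertex is in $S_x$, whose penultimate vertex is in $S_y$, and which have no other vertex in $S$. Take a maximal path system on $K$ consisting of such paths. Let $W$ consist of $K$, $S$ and the vertices of the paths, so that $|W|\le d^2m^6$.

At least $\ep d$ vertices of each $S_x$ lie on no path. Let $A_x\subseteq B^2_{G'}(x)$ be the set of their neighbours in $G'$ other than $x$. Then $|A_x|\ge\ep d(d/3-1)\ge\ep d^2/4$. Call $x$ \emph{good} if $|B^{2m^5}_{G-W}(A_x\setminus W)|>n/2$. As $4m^5+4\le m^6$, maximality shows that any two good vertices are joined. It remains to show that fewer than $\ep d$ vertices of $K$ are not good.

Suppose otherwise. As $d\ge m^{50}$, we can greedily pick a set $I$ of $m^{11}$ vertices of $K$ which are not good, no two of which conflict. Then
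\[
\Big|\bigcup_{x\in I}A_x\setminus W\Big|\ge m^{11}\cdot\frac{\ep d^2}4-m^{22}\cdot\frac{d^2}{m^{20}}-d^2m^6\ge d^2m^{10}.
\]
By Lemma~\ref{ball}, the ball of radius $m^5$ around this set in $G-W$ has more than $n/2$ vertices. Hence some $x\in I$ has $|B^{m^5}_{G-W}(A_x\setminus W)|\ge n/(2m^{11})\ge d^2m^{10}$. A second application of Lemma~\ref{ball} shows that $x$ is good, a contradiction.
\end{proof}

\section{Constructing subdivisions in a tame sparse expander}\label{sec-sparse}

This section follows the three-stage expansion of~\cite[Section~5]{LM}. We change the first stage so that almost all edges at a core vertex can be used.

\begin{proof}[Proof of Lemma~\ref{sparse}]
Let $L$, $G'$ and $Q$ be as in the definition of tameness. Set $r=m^{1/5}$ and $R=m^{4/5}$. The maximum degree of $G'$ is at most $m^{70}$, so a ball of radius $j\ge1$ has at most $m^{71j}$ vertices. As $|Q|\ge e^m/m^{21}$, we can greedily choose a set $K\subseteq Q$ of $k=(1-4\ep)d$ vertices at pairwise distance more than $3R$ in $G'$. Let $I_x=B^r_{G'}(x)$.

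We join the pairs of $K$ one at a time. When we reach the pair $x,y$, let $W$ be the set of internal vertices of the earlier paths, and take a shortest $x,y$-path in
\[
G_{xy}=G'-W-\bigcup_{z\in K\setminus\{x,y\}}I_z.
\]
We show by induction that this path exists and has length at most $m^6$, which proves the lemma. We may thus assume that $|W\cup L|\le d^2m^6$. Let $X_j=B^j_{G'-W}(x)$.

\begin{claim}\label{inner}
$|X_r|\ge d^2m^{19}$.
\end{claim}

\begin{proof}
Let $j<r$. The neighbours of $X_j$ in $G'$ lie in $I_x$, and the only earlier paths meeting $I_x$ are those ending at $x$. Consider one of these, say a shortest $x,z$-path in $G_{xz}$. As $X_j\subseteq V(G_{xz})$, only the first $j+1$ vertices after $x$ on this path can have a neighbour in $X_j$. Hence
\begin{equation}\label{blocked}
|N_G(X_j)\cap W|\le(j+1)k.
\end{equation}
With $j=0$, this shows that $x$ has at least $\ep d$ neighbours in $G'-W$. With $j=1$, it gives $|X_2|\ge\ep d(d/3-1)-2d\ge\kappa$.

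Write $|X_j|=\kappa y_j^{100}$, so that $y_j\ge1$ for $j\ge2$. By expansion, there is $c=c(\ep)\in(0,1/400)$ such that $|N_G(X_j)|\ge400c\kappa y_j^{99}$ for $2\le j<r$. We show inductively that $y_j\ge1+c(j-2)$ for $2\le j\le r$. Suppose this holds for some $j<r$. Then $y_j\ge c(j+4)$, so, by~\eqref{blocked} and as $d$ is large,
\[
|N_G(X_j)\cap(W\cup L)|\le(j+4)d\le200c\kappa y_j^{99}.
\]
Thus $y_{j+1}^{100}\ge y_j^{100}+200cy_j^{99}\ge(y_j+c)^{100}$, completing the induction. It follows that $|X_r|\ge\kappa(cr)^{100}\ge d^2m^{19}$.
\end{proof}

If $j\ge r$ and $|X_j|\le\exp(m^{1/4})$, then $|N_G(X_j)|\ge\ep|X_j|/(80\sqrt m)$. By Claim~\ref{inner}, at least half of these neighbours avoid $W\cup L$. So the balls grow by a factor of at least $1+\ep/(160\sqrt m)$ at each such step, and therefore $|X_R|\ge\exp(m^{1/4})$. The same holds for the ball of radius $R$ around $y$. By the choice of $K$, both balls lie in $G_{xy}$. The number of vertices of $G$ outside $G_{xy}$ is at most
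\[
d^2m^6+dm^{71r}\le\exp(m^{1/4})/(2m^3).
\]
By Lemma~\ref{ball}, $x$ and $y$ are at distance at most $2R+2m^5\le m^6$ in $G_{xy}$, as required.
\end{proof}

\section{Constructing graphs with no large subdivision}\label{sec-counter}

We now prove Theorem~\ref{counter}. We will build a $16q$-regular $C_4$-free graph on $O(q^2)$ vertices into which part of an affine plane of the much smaller order $q$ can be inserted without creating a $4$-cycle. The inserted edges raise the average degree, but they have too few endvertices for a subdivision to use many of them.

To make room for them, all $16q$ edges at a vertex must be supplied using only half of the directions of the plane. We achieve this by replacing lines with pieces of parabolas, in the spirit of net replacement in finite geometry. This works in characteristic two, where squaring is an additive bijection.

\begin{proof}[Proof of Theorem~\ref{counter}]
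Let $q$ be a large power of two, and let $\pi:\F_q\to\F_2^5$ be a surjective additive map. Choose $\alpha_1,\dots,\alpha_{16}\in\F_q$ with distinct images under $\pi$. Let $S$ be the set of $x\in\F_q$ for which $\pi(x)$ is not one of these images, so that $|S|=q/2$.

Let $\Pi$ be the incidence graph of a projective plane of order $2^{14}$. It is bipartite, $C_4$-free and $(2^{14}+1)$-regular, with $N<2^{29}$ vertices on each side. Colour its edges properly with the $2^{14}$ triples $(i,u,v)\in[16]\times\F_2^5\times\F_2^5$ and one extra colour. Every colour then appears once at every vertex. Fix one edge $P_0L_0$ of the extra colour.

Define a bipartite graph $G_0$ on $V(\Pi)\times\F_q^2$ with two kinds of edges.
\begin{itemize}
\item If the point $P$ and the line $L$ are joined in $\Pi$ by an edge of colour $(i,u,v)$, put an \emph{ordinary} edge between $(P,x,y)$ and $(L,x',y')$ whenever
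\[
y+y'=x^2x'^2+\alpha_i(x+x'),\qquad\pi(xx'^2)=u,\qquad\pi(x^2x')=v.
\]
\item Put a \emph{special} edge between $(P_0,x,y)$ and $(L_0,x',y')$ whenever $x,x'\in S$ and $y+y'=xx'$.
\end{itemize}
Given $(P,x,y)$, each choice of $i$ and $x'$ determines $u$ and $v$, then $L$, and then $y'$. The same holds with the sides exchanged, so every vertex is in exactly $16q$ ordinary edges. There are $q^3/4$ special edges, and they all lie inside the set $Y=\{P_0,L_0\}\times S\times\F_q$, which has size $q^2$.

\begin{claim}
$G_0$ is $C_4$-free.
\end{claim}

\begin{proof}
As $\Pi$ is $C_4$-free, any $4$-cycle in $G_0$ has two opposite vertices with the same first coordinate. By symmetry, it is enough to show that distinct vertices $(P,x_1,y_1)$ and $(P,x_2,y_2)$ have at most one common neighbour $(L,x',y')$. If they have one, then $x_1\ne x_2$, since otherwise the defining equation gives $y_1=y_2$. Let $\mu=(y_1+y_2)/(x_1+x_2)$.

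If the common neighbour is reached by special edges, then $\mu=x'\in S$, and this determines the neighbour. If it is reached by ordinary edges of colour $(i,u,v)$, then
\[
\mu=\alpha_i+(x_1+x_2)x'^2\qquad\text{and}\qquad\pi\big((x_1+x_2)x'^2\big)=u+u=0.
\]
Hence $\pi(\mu)=\pi(\alpha_i)$. So $\mu\notin S$, and $\mu$ determines $i$. The first equation then determines $x'$, which in turn determines $u$, $v$, $L$ and $y'$.
\end{proof}

Pick $3q/16$ ordinary edges at each vertex of $Y$, and delete all the picked edges to form $G$. At most $3q^3/16$ edges are deleted, so
\[
d(G)\ge16q+\frac{2(q^3/4-3q^3/16)}{2Nq^2}\ge16q\,(1+2^{-37}).
\]

Suppose that $G$ contains a $K_k$-subdivision $H$ with $k=16q+2$, and let $K$ be its core. Vertices outside $Y$ have degree at most $16q$, so $K\subseteq Y$. Count the pairs $(z,e)$ in which $z\in K$ and $e$ is a special edge of $H$ at $z$. Each vertex of $Y\setminus K$ is in at most two edges of $H$, so at most $2q^2$ such pairs have the other end of $e$ outside $K$. By~\eqref{kst}, at most $k+k^{3/2}$ have it inside $K$. Hence some $z\in K$ is in at most $q/8+1+\sqrt k$ special edges of $H$. For large $q$, this gives
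\[
k-1=d_H(z)\le16q-\frac{3q}{16}+\frac q8+1+\sqrt k<16q,
\]
a contradiction. Thus every clique subdivision in $G$ has order at most $16q+1$, which is less than $(1-10^{-12})d(G)$ when $q$ is large.
\end{proof}

\section{Concluding remarks}

We have shown that the optimal constant in Mader's conjecture satisfies $6/7\le c^*<1$. Its exact value remains open. Lemmas~\ref{high}--\ref{sparse} give subdivisions of order almost $d$, so the value is decided entirely by graphs on $O(d^2)$ vertices.

We expect $c^*$ to be closer to $1$ than to $6/7$. A random core wastes a positive proportion of its edges even in a projective plane, so a substantial improvement will need a more structured choice. A natural candidate is the union of a few neighbourhoods, since no vertex other than $v$ has two neighbours in $N(v)$. The difficulty is that such a core need not be homogeneous in the sense of Lemma~\ref{homog}.

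\end{document}
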